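\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\wh}{\widehat}
\newcommand{\MM}{\widetilde M}

\numberwithin{equation}{section}

\begin{document}

\title[The error term in the pair correlation of directions]{On the error term in the pair correlation of directions in the Euclidean plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\RR^{(2)}_{\xi,Q}(\lambda)$ be the pair correlation of the directions from $\xi\in[0,1)^2$ to the integer points of $[-Q,Q]^2$. Boca and Zaharescu proved that its average over a fixed disc is $\frac{2\pi\lambda}{3}+O(Q^{-1/10+\eps})$. We show that the error in their theorem is $(C+o(1))Q^{-1}\log Q$ with an explicit $C$, and we find how fast the disc may shrink. We then remove the average. For every $\xi\notin\Q^2$ the error is $O(Q^{-\min\{\tau_*,1/4\}+\eps})$, where $\tau_*$ is given by two Diophantine exponents of $\xi$, and this exponent is exact whenever $\tau_*<\frac14$. For $0\le\tau<\frac23$, the points with exact exponent $\tau$ form a set of Hausdorff dimension $1+\frac{3\tau}2$.
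\end{abstract}

\maketitle

\section{Introduction}

An observer at a point $\xi$ of the plane sees the integer points of a large square in finitely many directions. Boca and Zaharescu \cite{BZ} proved, with a power saving, that the pair correlation of these directions has constant limiting density $\frac\pi3$ when $\xi$ is averaged over a disc. Marklof and Str\"ombergsson \cite{MS} found the limiting local statistics for each fixed $\xi$. El-Baz, Marklof and Vinogradov \cite{EMV} showed that the pair correlation converges for each Diophantine $\xi$; they take the lattice points in a disc and indicate the changes needed for a square. Kim and Marklof \cite{KM} weakened the hypothesis to one of Brjuno type.

The last three papers rest on Ratner's theorem and give no rate. The underlying equidistribution was made effective by Str\"ombergsson \cite{St}. For a related problem, the pair correlation of the values of a shifted sum of two squares, Str\"ombergsson and Vishe \cite{SV} obtained a small unspecified power saving. Here we determine the size of the error in the theorem of \cite{BZ}, and we obtain explicit rates, often exact, at individual points.

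To state the results, let $\Box_Q=\Z^2\cap[-Q,Q]^2$ and $N=(2Q+1)^2$. Fix $\lambda>0$, and for $\xi=(x,y)\notin\Z^2$ put
\[
\RR^{(2)}_{\xi,Q}(\lambda)=\frac1N\,\#\Big\{(P,P')\in\Box_Q^2:\ P\ne P',\ \angle P\xi P'\le\frac{2\pi\lambda}N\Big\},
\qquad
\Delta_Q(\xi)=\RR^{(2)}_{\xi,Q}(\lambda)-\frac{2\pi\lambda}3 .
\]
Let $\Delta_Q(\D)$ be the mean of $\Delta_Q(\xi)$ over the disc $\D$ of center $\xi_0\in[0,1)^2$ and radius $r_0$. Theorem 1.1 of \cite{BZ} states that $\Delta_Q(\D)\ll_{\D,\lambda,\eps}Q^{-1/10+\eps}$.

\begin{thm}\label{T1}
{\rm (i)} For every fixed disc $\D$, as $Q\to\infty$,
\[
\Delta_Q(\D)=\Big(\frac{\pi\lambda}3\,C(\D)+o(1)\Big)\frac{\log Q}Q,
\]
where, with $J_1$ the Bessel function,
\[
C(\D)=\sum_{m\in\Z^2\setminus\{0\}}\frac{\gcd(m_1,m_2)\,|m|^2}{|m|_\infty^3}\,\cos(2\pi m\cdot\xi_0)\,\frac{J_1(2\pi r_0|m|)}{\pi r_0|m|}.
\]

{\rm (ii)} Uniformly in $\xi_0$ and in $Q^{-1}\le r_0\le1$,
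\begin{equation}\label{1.1}
\Delta_Q(\D)\ll_\lambda\frac{\log(2/r_0)\,\log(2r_0Q)}{r_0Q}.
\end{equation}
There is $K_0=K_0(\lambda)$ such that $\Delta_Q(\D)$ is positive and of exactly this order when $\xi_0=0$ and $K_0/Q\le r_0\le1/K_0$.
\end{thm}

In particular $C(\D)>0$ for small discs about the origin, so the error $Q^{-1}\log Q$ is optimal. Also, for radii $r_0=r_0(Q)\in[K_0/Q,1]$, the averages converge to $\frac{2\pi\lambda}3$ uniformly in the center if and only if $r_0Q/(\log Q\,\log\log Q)\to\infty$.

We turn to individual points. Write $u\wedge v=u_1v_2-u_2v_1$, and let $\|\cdot\|$ denote the distance to $\Z$ or to $\Z^2$. Let $\sigma(\xi)$ and $\omega(\xi)$ be the infima, possibly $\infty$, of the numbers $\sigma>0$ and $\omega\ge1$ such that
\begin{align}
\|q\xi\|&\gg q^{-\sigma}&&\text{for all integers }q\ge1,\label{sig}\\
\|v\wedge\xi\|&\gg|v|^{-\omega}&&\text{for all primitive }v\in\Z^2.\label{om}
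\end{align}
They measure how close $\xi$ comes to rational points and to lines joining integer points. Set
\[
\tau(\xi)=\sup\{\tau\in\R:\Delta_Q(\xi)=O(Q^{-\tau})\},\qquad
\tau_*(\xi)=\min\Big\{\frac1{1+\sigma(\xi)},\frac2{1+\omega(\xi)}\Big\}.
\]

\begin{thm}\label{T2}
For every $\xi\in[0,1)^2\setminus\Q^2$ and every $\lambda>0$,
\[
\min\{\tau(\xi),\tfrac14\}=\min\{\tau_*(\xi),\tfrac14\}.
\]
\end{thm}

Taking $v$ parallel to the integer point nearest to $q\xi$ shows that $\sigma(\xi)\le\omega(\xi)$. Hence a power saving holds at $\xi$ if and only if $\omega(\xi)<\infty$. If $\xi$ is Diophantine of type $\kappa$ in the sense of \cite{EMV}, that is, $\|m\cdot\xi\|\gg|m|^{-\kappa}$ for all nonzero $m\in\Z^2$, then $\tau_*(\xi)\ge\frac2{1+\kappa}$ by Khintchine's transference principle. By Schmidt's theorem \cite{Sch}, every $\kappa>2$ is admissible when $x,y$ are algebraic and $1,x,y$ are linearly independent over $\Q$. At each such point, therefore,
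\[
\RR^{(2)}_{\xi,Q}(\lambda)=\frac{2\pi\lambda}3+O_{\xi,\lambda,\eps}(Q^{-\frac14+\eps}).
\]

We do not know whether $\tau(\xi)=\tau_*(\xi)$ always holds, which would give the exponent $\frac23$ at these algebraic points. Beyond $\frac14$ we can prove it only outside a small set.

\begin{thm}\label{T3}
Let $\frac14<\tau<\frac23$. Then $\min\{\tau(\xi),\tau\}=\min\{\tau_*(\xi),\tau\}$ for all $\xi$ outside a set of Hausdorff dimension at most $\frac{5\tau}{1+\tau}$.
\end{thm}

\begin{cor}\label{C4}
For $0\le\tau<\frac23$, the set $\{\xi\in[0,1)^2:\tau(\xi)=\tau\}$ has Hausdorff dimension $1+\frac{3\tau}2$.
\end{cor}

In Section 2 we group the pairs $(P,P')$ by the line joining them. This splits their number into a sum $T$ of lengths and a sum $E$ of rounding errors. Section 3 proves Theorem \ref{T1}, Sections 4 and 5 prove Theorem \ref{T2}, and Section 6 proves the last two results. The role of lattice lines passing near $\xi$ was already seen in the divergence results of \cite{BZ} and \cite{EMV}, and parallels that of the quasinull subspaces in \cite{EMM}. As in \cite{BZ}, we use Weil's bound for Kloosterman sums. Our moduli, however, come from a smooth Farey dissection along the line $PP'$, a variant of the delta method of \cite{DFI} and \cite{HB}.

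\section{A model for $\RR^{(2)}_{\xi,Q}(\lambda)$}

Throughout, $\xi$ stays in a fixed bounded set. Implied constants may depend on this set, on $\lambda$ and $\eps$, and on the data in \eqref{sig} and \eqref{om} when these are used. We write $e(z)=e^{2\pi iz}$ and $\psi(z)=z-\lfloor z\rfloor-\frac12$. The notation $c\sim V$ means $V\le c<2V$, with $V$ a power of $2$. By Vaaler's theorem \cite{Va}, for each integer $J\ge0$ one has $\psi^-\le\psi\le\psi^+$, where
\begin{equation}\label{Vaaler}
\psi^\pm(z)=\pm\frac1{2J+2}+\sum_{0<|h|\le J}\gamma_h^\pm e(hz),\qquad\gamma_h^\pm\ll\frac1{|h|}.
\end{equation}

Let $\CC=\{(c,d)\in\R^2:-c<d\le c\}$, let $\CC_V$ be the part of $\CC$ where $c\sim V$, and let $\VV$ be the set of primitive integer vectors in $\CC$. Put $\beta_0=\pi\lambda/2$. For large real $S$, $\beta\in[\beta_0/2,2\beta_0]$ and $u\in\CC\cap\Z^2$, define
\[
\Omega_u=\Big\{p\in\R^2:\ u_1<p_1\le S,\ \ |u\wedge p|<\frac{\beta|u|^2}{S^2u_1^2}\,p_1(p_1-u_1)\Big\},
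\]
\[
M=M(\xi;S,\beta)=\sum_u\#\big((\Z^2-\xi)\cap\Omega_u\big),\qquad\MM=M-\tfrac23\beta S^2.
\]
Let $\xi^{(0)},\dots,\xi^{(3)}$ be the images of $\xi$ under the rotations by multiples of $\frac\pi2$. They all have the same exponents $\sigma(\xi)$ and $\omega(\xi)$.

\begin{lem}\label{L2.1}
There is a constant $K$ such that, if $Q$ is large and
\[
S_-\le Q-K,\quad S_+\ge Q+K,\quad
\frac{\beta_-}{S_-^2}\le\frac{\beta_0}{Q^2}\Big(1-\frac KQ\Big),\quad
\frac{\beta_+}{S_+^2}\ge\frac{\beta_0}{Q^2}\Big(1+\frac KQ\Big),
\]
then
\[
2\sum_{i=0}^3M(\xi^{(i)};S_-,\beta_-)\le N\,\RR^{(2)}_{\xi,Q}(\lambda)\le2\sum_{i=0}^3M(\xi^{(i)};S_+,\beta_+).
\]
\end{lem}

{\sl Proof.} Let $p,p'\in\Box_Q-\xi$ be distinct and make an angle $\theta\le2\pi\lambda/N=\beta_0Q^{-2}(1+O(Q^{-1}))$. Put $u=p-p'$. Then $|u\wedge p|=|p||p'|\sin\theta$ and $|u|\ge1$, so the angle between $u$ and $p$ has sine $O(Q^{-1})$. For exactly one of the two orderings of the pair, the angle itself is $O(Q^{-1})$, and exactly one of the four rotations then takes $u$ into $\CC$. After this rotation, $u_1<p_1\le Q+O(1)$ and
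\begin{equation}\label{2.2}
|p||p'|=\frac{|u|^2}{u_1^2}\,p_1(p_1-u_1)\big(1+O(Q^{-1})\big).
\end{equation}
Thus $p\in\Omega_u$ for the parameters $S_+,\beta_+$.

Conversely, let $p\in\Omega_u$ for the parameters $S_-,\beta_-$, and put $p'=p-u$. The slopes of $p$ and $p'$ differ from that of $u$ by $|u\wedge p|/(u_1p_1)$ and $|u\wedge p|/(u_1p_1')$, which are $O(Q^{-1})$. So \eqref{2.2} holds again, and $|p|_\infty,|p'|_\infty\le S_-+O(1)$. The pair is therefore counted if $K$ is large enough. \qed

\medskip

Until Section 6 we take $S_\pm=Q\pm K$ and admissible values $\beta_\pm=\beta_0+O(Q^{-1})$. Since $\frac43\beta_0=\frac{2\pi\lambda}3$, the lemma gives
\begin{equation}\label{2.3}
\frac2N\sum_i\MM(\xi^{(i)};S_-,\beta_-)-O(Q^{-1})\le\Delta_Q(\xi)\le\frac2N\sum_i\MM(\xi^{(i)};S_+,\beta_+)+O(Q^{-1}).
\end{equation}
We have
\begin{equation}\label{2.4}
\area(\Omega_u)=\frac{2\beta|u|^2}{S^2u_1^3}\int_{u_1}^Sz(z-u_1)\,dz\qquad(u_1<S),
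\end{equation}
and the sum of $|u|^2u_1^{-3}$ over $-u_1<u_2\le u_1$ equals $\frac83+\frac13u_1^{-2}$. Hence
\[
\sum_u\area(\Omega_u)=\tfrac23\beta S^2+O(S).
\]

For real $v=(c,d)\in\CC$ with $c\ge1$, and integers $k\ge1$, put
\[
A=A_{v,k}(t)=\min\bigg\{S,\ kc\bigg(\frac12+\sqrt{\frac14+\frac{S^2|t|}{\beta k|v|^2}}\,\bigg)\bigg\},\qquad
w_{v,k}=\frac{S-A}c,\qquad W_v=\sum_{k\ge1}w_{v,k}.
\]
If $v\in\VV$, then $\Omega_{kv}=\{p:A_{v,k}(v\wedge p)<p_1\le S\}$, and this set has area $\int w_{v,k}$. The points of $\Z^2-\xi$ lie on the lines $v\wedge p=t$ with $t\in\Z-v\wedge\xi$; sums over $t$ will always run over this set. On each line the first coordinates form one class $\rho=\rho(v,t)$ modulo $c$. Counting line by line gives $M=T+E$, where
\[
T=\sum_{v\in\VV}\sum_tW_v(t),\qquad
E=\sum_{v\in\VV}\sum_{k\ge1}\sum_t\bigg(\psi\Big(\frac{A-\rho}c\Big)-\psi\Big(\frac{S-\rho}c\Big)\bigg).
\]
Consequently
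\begin{equation}\label{2.5}
\MM=\sum_{v\in\VV}T_v+E+O(S),\qquad
T_v=\sum_tW_v(t)-\int W_v=\sum_{j\ne0}\wh W_v(j)\,e(j\,v\wedge\xi).
\end{equation}

\begin{lem}\label{L2.2}
Put $H=S/c$. Then $A_{v,k}(t)=S$ unless $k<H$ and $k|t|<2\beta$. The function $W_v$ is even and nonincreasing in $|t|$, and $W_v(0)=\frac12H^2+O(H)$. Moreover:

{\rm (i)} $W_v(t)\ll H\min\{H,|t|^{-1}\}$, and the reverse estimate holds if $H\ge4$ and $|t|\le\beta/8$;

{\rm (ii)} $\wh W_v(j)\ll H^{5/2}|j|^{-3/2}$;

{\rm (iii)} $|\wh W_v(j)|+c\,|\nabla_v\wh W_v(j)|+S\,|\partial_S\wh W_v(j)|\ll H\sum_{k<H}\min\{k^{-1},|j|^{-1}\}$.
\end{lem}

{\sl Proof.} Write $w=w_{v,k}$. Where $A<S$ we have
\begin{equation}\label{2.6}
A(A-kc)=k|t|S^2c^2/(\beta|v|^2).
\end{equation}
The first assertions and the upper bound in (i) follow from this and from $w(0)=\max\{H-k,0\}$. If $k\le H/4$ and $k|t|\le\beta/8$, then $A\le S/2$, which gives the lower bound.

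On $[0,\infty)$ the function $w$ is convex and nonincreasing, and $w(0)-w(t)\ll H(kt)^{1/2}$. Integrating by parts and splitting into half periods, we obtain an alternating series. Thus
\[
|\wh w(j)|\le\frac{w(0)-w(1/|j|)}{|j|}\ll Hk^{1/2}|j|^{-3/2},
\]
and summing over $k$ proves (ii).

If $\partial$ is the derivative in $c$, $d$ or $S$, then \eqref{2.6} gives
\[
\partial A=\frac{A}{2A-kc}\,k\,\partial c+\frac{A(A-kc)}{2A-kc}\,\partial\log\frac{S^2c^2}{|v|^2}.
\]
The two fractions involving $A$ are monotone in $A$, and are bounded by $1$ and $S$ respectively. So $w$, $c\nabla_vw$ and $S\partial_Sw$ have supremum and total variation $O(H)$ as functions of $t$. They are supported in $|t|\ll1/k$, and (iii) follows. \qed

\medskip

In particular $T\ll S^2\log S$ and $E\ll S^2$ for every $\xi$, so $\tau(\xi)\ge0$. Also, for $V_0\ge1$,
\begin{equation}\label{2.7}
\sum_{v\in\VV,\ c<V_0}T_v=T^\flat(V_0)+O(SV_0\log S),\qquad T^\flat(V_0):=\sum_{v\in\VV,\ c<V_0}\ \sum_tW_v(t)\ge0.
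\end{equation}

\section{A formula for $\Delta_Q(\D)$}

Let $\nu$ be the normalized area measure on $\D$. Then $\wh\nu(m):=\int e(m\cdot\xi)\,d\nu\ll(1+r_0|m|)^{-3/2}$. For nonzero $m\in\Z^2$ we shall use the bound
\begin{equation}\label{3.1}
\#\{u\in\Z^2:|u|\le U,\ 0<|u\cdot m|\le L\}\ll L\,(1+U/|m|).
\end{equation}
Indeed, with $g=\gcd(m_1,m_2)$, there are at most $2L/g$ values of $u\cdot m$, and each is taken $O(1+Ug/|m|)$ times.

\begin{lem}\label{L3.1}
If $S^{-1}\ll r_0\ll1$, then $\int E\,d\nu\ll r_0^{-1}S\log S$. If $\D$ is fixed, then $\int E\,d\nu=o(S\log S)$.
\end{lem}

{\sl Proof.} The coefficient of $e(-m\cdot\xi)$ in the Fourier series of $M$ is $\sum_u\wh{1_{\Omega_u}}(m)$, and the terms with $u\cdot m=0$ make up the series of $T$. By Parseval's formula,
\[
\int E\,d\nu=\sum_{m\ne0}G(m)\,\wh\nu(-m),\qquad G(m)=\sum_{u\cdot m\ne0}\wh{1_{\Omega_u}}(m).
\]
Integrating first in the direction of $u$ gives $\wh{1_{\Omega_u}}(m)\ll|u\cdot m|^{-1}$. Summing \eqref{3.1} over the vector with the shorter range, we see that $O(LSZ)$ pairs $(u,m)$ satisfy $|u|\ll S$, $|m|\le Z$ and $0<|u\cdot m|\le L$. Hence
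\[
\sum_{|m|\le Z}|G(m)|\ll SZ\log(SZ).
\]
This proves the first assertion. It also shows that for fixed $\D$ the terms with $|m|>Z$ contribute $O(Z^{-1/3}S\log S)$. So it remains to prove that $G(m)=o(S\log S)$ for fixed $m$.

If $m_2=0$, then $G(m)\ll\sum_u1/u_1\ll S$. Suppose $m_2\ne0$, so that each value of $u_1$ contributes $O(\log S)$. Fix a small $\delta>0$ and discard the $O(\delta S)$ values $u_1<S$ with $u_1<\delta S$ or $\|m_2S/u_1\|<\delta$. For the other values put $h=u\cdot m$ and $b(z)=\beta S^{-2}|u|^2u_1^{-3}z(z-u_1)\ll_\delta S^{-1}$. Expanding the sine and integrating by parts twice gives
\begin{align*}
\wh{1_{\Omega_u}}(m)&=\int_{u_1}^Se\Big(-\frac{hz}{u_1}\Big)\frac{\sin(2\pi m_2b(z))}{\pi m_2}\,dz\\
&=\frac{i\beta|u|^2}{\pi hu_1^2}\Big(1-\frac{u_1}S\Big)e\Big(-\frac{hS}{u_1}\Big)+O_{m,\delta}(h^{-2}).
\end{align*}
By partial summation the sum over $u_2$ is $O_{m,\delta}(1)$. Thus $G(m)=O_m(\delta S\log S)+O_{m,\delta}(S)$. \qed

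\medskip

{\sl Proof of Theorem \ref{T1}.} Put $v^\perp=(-d,c)$. Lemma \ref{L2.2}(iii) gives $\wh W_v(j)\ll H\log(2+H/|j|)$, so
\begin{equation}\label{3.2}
\int T_v\,d\nu=\sum_{j\ne0}\wh W_v(j)\,\wh\nu(jv^\perp)\ll\frac Sc\,\log(2+r_0S)\,\min\big\{(r_0c)^{-1},(r_0c)^{-3/2}\big\}.
\end{equation}

(i) For fixed $v$ and $j$, formula \eqref{2.4} and the bound on the support of $w_{v,k}$ give
\[
\wh W_v(j)=\sum_{k<H}\frac{2\beta|v|^2S}{3kc^3}\bigg(1+O\Big(\frac kH+\frac{|j|}k\Big)\bigg)=\frac{2\beta|v|^2}{3c^3}\,S\log S+O_{v,j}(S).
\]
The terms of the sum in \eqref{3.2} are $O_\D(c^{-5/2}|j|^{-3/2}S\log S)$. By dominated convergence, \eqref{2.5} and Lemma \ref{L3.1},
\[
\int\MM\,d\nu=\frac{2\beta}3\,S\log S\,\bigg(\sum_{v\in\VV}\sum_{j\ne0}\frac{|v|^2}{c^3}\,\wh\nu(jv^\perp)+o(1)\bigg).
\]
When the four rotations are added, $v$ runs over all primitive vectors, and each $m\ne0$ occurs twice as $jv^\perp$. The double sums therefore add up to $2C(\D)$, and (i) follows from \eqref{2.3}.

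(ii) The sum of \eqref{3.2} over $v$ is $O(r_0^{-1}S\log(2/r_0)\log(2+r_0S))$. This absorbs the first bound of Lemma \ref{L3.1}, which proves \eqref{1.1}.

Now let $\xi_0=0$, and let $1/r_0$ and $r_0S$ be large. Put $V_0=\min\{1,\beta_0/32\}/r_0$. If $c<V_0$, then $|v\wedge\xi|\le\beta/8$ on $\D$, and $v\wedge\xi$ has density $\gg(r_0c)^{-1}$ on $[0,r_0c/2]$. By Lemma \ref{L2.2}(i),
\[
\int T^\flat(V_0)\,d\nu\gg\sum_{c<V_0}\varphi(c)\,\frac{S\log(r_0S)}{r_0c^2}\gg\frac S{r_0}\log\frac1{r_0}\,\log(r_0S).
\]
By \eqref{2.7}, \eqref{3.2} and Lemma \ref{L3.1}, the rest of $\int\MM\,d\nu$ is $O(r_0^{-1}S\log S)$. Since $\log S=\log(1/r_0)+\log(r_0S)$, the displayed term dominates once $K_0$ is large. \qed

\section{Estimating the sum $T$}

In this section $V_0\le S$ is a power of $2$, and on the range $c\sim V\le S$ we write $H=S/V$. We treat short vectors $v$ by the geometry of numbers and long ones by Fourier series.

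\begin{lem}\label{L4.1}
For every $\xi$ one has $T^\flat(V_0)\ll S^\eps\big(SV_0+S^{2-\tau_*(\xi)}\big)$.
\end{lem}

{\sl Proof.} We may assume $\tau_*(\xi)>0$ and fix $\sigma,\omega$ as in \eqref{sig} and \eqref{om}. Let $I$ be the number of $v\in\VV\cap\CC_V$ with $\|v\wedge\xi\|\le\delta$. By Lemma \ref{L2.2}(i) and dyadic decomposition, it suffices to show that for $H^{-1}\le\delta\le2$
\[
HI/\delta\ll SV+S^{2-\frac2{1+\omega}}+S^{2-\frac1{1+\sigma}}.
\]
If $I=1$, then $\delta\gg V^{-\omega}$, so $H/\delta\ll H\min\{H,V^\omega\}\le S^{2-2/(1+\omega)}$.

Let $I\ge2$, and consider the symmetric convex body
\[
\{(v,n)\in\R^3:|v|\le3V,\ |n-v\wedge\xi|\le\delta\}.
\]
If its integer points span $\R^3$, their number is at most a constant times its volume. Then $I\ll V^2\delta$ and $HI/\delta\ll SV$.

Otherwise they lie in a plane $qn=v\wedge a$, with $q\ge0$, $a\in\Z^2$ and $\gcd(q,a_1,a_2)=1$. Distinct elements of $\VV$ are not parallel, so $q\ge1$. Our $I$ vectors lie in the lattice $v\wedge a\equiv0\pmod q$, which has index $q$. Their slopes are therefore at least $q/(4V^2)$ apart. So $Iq\ll V^2$, and the two vectors of extreme slope satisfy $|v\wedge v'|\gg Iq$. For both of them the wedge product with $q\xi-a$ is at most $q\delta$ in absolute value. Hence $q^{-\sigma}\ll|q\xi-a|\ll\delta V/I$, and
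\[
HI/\delta\ll\min\{S^2/q,\ Sq^\sigma\}\le S^{2-\frac1{1+\sigma}}.
\]
\qed

\medskip

Suppose that \eqref{sig} holds with some $\sigma>1$. The integers $n\ge0$ with $\|n\xi\|\le\delta$ are then $\gg\delta^{-1/\sigma}$ apart, so $O(R\delta^{1/\sigma})$ of them lie in $[1,R]$. Integrating over $1/\delta\in(0,Z)$ gives
\begin{equation}\label{4.1}
\sum_{1\le n\le R}\min\{Z,\|n\xi\|^{-1}\}\ll RZ^{1-1/\sigma}\qquad(Z>0).
\end{equation}

\begin{lem}\label{L4.2}
If \eqref{sig} holds with $\sigma>1$, then $\sum_{v\in\VV,\,c\ge V_0}T_v\ll S^{2+\eps}V_0^{-1/\sigma}$.
\end{lem}

{\sl Proof.} By M\"obius inversion,
\begin{equation}\label{4.2}
\sum_{v\in\VV\cap\CC_V}T_v=\sum_{g\ge1}\sum_{j\ne0}\mu(g)B_V(g,j),\qquad
B_V(g,j)=\sum_{v\in g\Z^2\cap\CC_V}\wh W_v(j)\,e(j\,v\wedge\xi).
\end{equation}
Put $n=g|j|$. For every $\xi$ we have
\begin{equation}\label{4.3}
B_V(g,j)\ll V^2H^{5/2}n^{-3/2},\qquad B_V(g,j)\ll\frac{VH^2}n\min\{V,\|n\xi\|^{-1}\}.
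\end{equation}
The first bound follows from Lemma \ref{L2.2}(ii). For the second, sum along the $O(V/g)$ rows or columns, according as $\|ny\|$ or $\|nx\|$ is larger. On each of them the weight has supremum and variation $O(H^2/|j|)$ by Lemma \ref{L2.2}(iii), so partial summation applies.

Each $n$ arises from $O(n^\eps)$ pairs $(g,j)$. We use the first bound for $n>S^6$, and the second bound with \eqref{4.1} for $n\le S^6$. This shows that \eqref{4.2} is $O(S^\eps H^2V^{2-1/\sigma})=O(S^{2+\eps}V^{-1/\sigma})$. \qed

\medskip

The next lemma shows that a good rational approximation to $\xi$ does produce an excess of pairs.

\begin{lem}\label{L4.3}
Fix $3<\sigma_1<\sigma_2$. Suppose that $a\in\Z^2$, $\gcd(q,a_1,a_2)=1$, $|q\xi-a|\le q^{-\sigma_2}$ and $S\asymp q^{1+\sigma_1}$. If $q$ is large, then $\sum_{v\in\VV}T_v\ge S^2/q$.
\end{lem}

{\sl Proof.} Fix $0<\delta<\min\{1,\sigma_1-3\}$, and take $V_0\asymp Sq^{-1-\delta}$ and $R=\frac12q^{\sigma_2}$. We call a quantity negligible if it is $o(S^2/q)$. By \eqref{2.7}, the contribution of $c<V_0$ is nonnegative up to a negligible error.

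For $V\ge V_0$ we have $H\ll q^{1+\delta}$, and we use \eqref{4.2} and \eqref{4.3}. The terms with $n>R$ contribute $O(S^{2+\eps}(H/R)^{1/2})$. Next,
\begin{equation}\label{4.4}
\|n\xi\|\ge\frac1{2q}\qquad\text{if }n\le R\text{ and }q\nmid n,
\end{equation}
so these terms contribute $O(S^{1+\eps}Hq)$. Both amounts are negligible.

If $q\mid n$, then $e(j\,v\wedge\xi)=1+O\big((|j|Vq^{-1-\sigma_2})^{1/2}\big)$ in $B_V(g,j)$. We remove the exponential using Lemma \ref{L2.2}(ii), and compare the sum with an integral using Lemma \ref{L2.2}(iii). This gives
\[
B_V(g,j)=\frac1{g^2}\int_{\CC_V}\wh W_v(j)\,dv+O\bigg(\frac{S^2}n\Big(q^{\frac{\sigma_1-\sigma_2}2}+\frac1V\Big)\bigg).
\]
The errors, summed over the pairs with $q\mid n$ and $n\le R$, are negligible. The main terms obey the first bound in \eqref{4.3}, so we may restore those with $n>R$. With $\ell_g=\gcd(g,q)/q$, we obtain
\begin{equation}\label{4.5}
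\sum_{v\in\VV,\ c\ge V_0}T_v=\sum_{g\ge1}\frac{\mu(g)}{g^2}\int_{v\in\CC,\ c\ge V_0}\Phi_v(\ell_g)\,dv+o\Big(\frac{S^2}q\Big),
\end{equation}
where, by Poisson summation,
\[
\Phi_v(\ell)=\sum_{i\ne0}\wh W_v(i/\ell)=\ell\sum_{i\in\Z}W_v(i\ell)-\int W_v.
\]
For $c\ge S\ell$ we use $\Phi_v(\ell)\ll(S/c)^{5/2}\ell^{3/2}$. For $c<S\ell$, the monotonicity of $W_v$ gives
\[
\Phi_v(\ell)=\ell W_v(0)+O\Big(\int_0^\ell W_v\Big)=\frac{\ell S^2}{2c^2}+O\Big(\frac Sc\log\frac{2S\ell}c\Big).
\]
So the integral in \eqref{4.5} equals $\ell_gS^2\big(\log(S\ell_g/V_0)+O(1)\big)$, and \eqref{4.5} equals
\[
\frac{S^2}q\Bigg(\delta\log q\,\prod_{p\mid q}\Big(1-\frac1p\Big)\prod_{p\nmid q}\Big(1-\frac1{p^2}\Big)+O\bigg(\sum_{g\mid q}\frac{\mu^2(g)\log2g}g\bigg)\Bigg).
\]
The product is $\gg1/\log\log q$ and the error is $O((\log\log q)^2)$. The expression in the outer parentheses therefore tends to infinity. \qed

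\section{Estimating the sum $E$}

\begin{prop}\label{P5.1}
For every $\xi$,
\[
E\ll S^{1+\eps}\sum_{1\le r\le2S\log S}r^{-1/4}\min\{S/r,\ \|r\xi\|^{-1}\}.
\]
In particular, if \eqref{sig} holds with $\sigma>1$, then $E\ll S^\eps(S^{7/4}+S^{2-1/\sigma})$.
\end{prop}

The proof uses the following partition of unity.

\begin{lem}\label{L5.2}
There is a function $F$ of bounded variation on $(0,\infty)$, with $F(s)\ll e^{-s^2}$, such that for every lattice $\LL\subset\R^2$ of covolume one
\[
\sum_{l\in\LL\ \mathrm{primitive}}F(|l|)=1.
\]
\end{lem}

{\sl Proof.} The dual of $\LL$ is a rotation of $\LL$, so $\Theta(z)=\sum_{l\in\LL}e^{-\pi z|l|^2}$ satisfies $z\Theta(z)=\Theta(1/z)$. Differentiating at $z=1$ gives $\sum_{l\ne0}f(|l|)=1$, where $f(s)=(2\pi s^2-1)e^{-\pi s^2}$. Take $F(s)=\sum_{g\ge1}f(gs)$. Since $\wh f(0)=0$, Poisson summation gives $2F(s)=1+s^{-1}\sum_{n\ne0}\wh f(n/s)$. So $F$ is smooth up to $s=0$, while $F$ and $F'$ are $O(e^{-s^2})$ for $s\ge1$. \qed

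\medskip

{\sl Proof of Proposition \ref{P5.1}.} For $u=kv$, the points of $\Z^2-\xi$ on a line of direction $v$ split into $k$ classes $p+\Z u$. Counting the points of $\Omega_u$ class by class gives the same sum of lengths $T$. Therefore
\[
E=\sum_u\ \sum_{p\in(\Z^2-\xi)/\Z u}\Psi(u,p),\qquad
\Psi(u,p)=\psi\Big(\alpha(u,u\wedge p)-\frac{p_1}{u_1}\Big)-\psi\Big(\frac{S-p_1}{u_1}\Big),
\]
where
\[
\alpha(u,s)=\min\bigg\{\frac S{u_1},\ \frac12+\sqrt{\frac14+\frac{S^2|s|}{\beta|u|^2}}\bigg\}.
\]
Here $\Psi=0$ unless $u_1<S$ and $|u\wedge p|<2\beta$. This leaves $O(\gcd(u_1,u_2))$ classes for each $u$, so the terms with $u_1\ll S^{1/2}$ contribute $O(S\log S)$. Let $E_U$ be the contribution of $u\in\CC_U$, where $S^{1/2}\le U<S$.

We apply Lemma \ref{L5.2} to the lattice $\{(r/u_1,\ rp_1-bu_1):r,b\in\Z\}$, which depends only on $u$ and the class of $p$. Put $\zeta=rp-bu$. Nonzero vectors of this lattice have length $\gg1/S$. Hence those with $r=0$, $|r|>2U\log S$ or $|\zeta_1|>\log S$ contribute $O(S^{-10})$ to the partition of unity. By symmetry we may take $r>0$.

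Replacing $p$ by $p+u$ replaces $b$ by $b+r$, so we may choose the representative $p$ for which $0\le b<r$. Put $z=\zeta+r\xi\in\Z^2$. Then $p=(z+bu)/r-\xi$, and this lies in $\Z^2-\xi$ exactly when $bu\equiv-z\pmod r$. We arrive at
\begin{equation}\label{5.1}
E_U=2\sum_{r\le2U\log S}\ \sum_{\substack{z\in\Z^2\\ |\zeta_1|\le\log S}}\ \sum_{\substack{0\le b<r\\ \gcd(b,r)=1}}\ \sum_{\substack{u\in\CC_U\cap\Z^2\\ bu\equiv-z\ (\mathrm{mod}\ r)}}F\Big(\sqrt{r^2u_1^{-2}+\zeta_1^2}\,\Big)\,\Psi+O(1).
\end{equation}
In these variables $\Psi=\psi(f_1(u)-b/r)-\psi(f_2(u)-b/r)$, where
\[
f_1(u)=\alpha\Big(u,\frac{u\wedge\zeta}r\Big)-\frac{\zeta_1}{ru_1},\qquad f_2(u)=\frac S{u_1}-\frac{\zeta_1}{ru_1}.
\]

Now $\Psi=0$ unless $|u\wedge\zeta|<2\beta r$, and this forces $|\zeta|\ll\log S$. So for each $r$ only $O(\log^2S)$ vectors $z$ matter, and each has $|\zeta|\ge\|r\xi\|$. Fix $r$ and $z$. On the convex set $\CC_U$, the function $S^2|u\wedge\zeta|/(r|u|^2)$ has Lipschitz constant $O(S^2|\zeta|/(rU^2))$. As $r\le2U\log S$, it follows that $f_1$ and $f_2$ have Lipschitz constant $O((S/U)^2r^{-1}\log S)$.

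The set $\{u\in\CC_U:|u\wedge\zeta|<2\beta r\}$ meets
\[
\ll\Big(1+\frac Ur\Big)\Big(1+\min\Big\{\frac Ur,\frac1{|\zeta|}\Big\}\Big)\ll S^\eps\,\frac Ur\min\Big\{\frac Sr,\frac1{\|r\xi\|}\Big\}
\]
squares of a grid of mesh $r/2$. The weight $F$ in \eqref{5.1} is a function of $u_1$ of variation $O(1)$, and we remove it by partial summation. Proposition \ref{PA} of the Appendix then bounds the sum over $b$, and over $u$ in one square, by $O(S^\eps(S/U)r^{3/4})$. Multiplying by the number of squares and summing over $z$, $r$ and $U$ proves the first assertion.

By \eqref{4.1}, the range $r\sim R$ contributes $O(S^{2-1/\sigma+\eps}R^{1/\sigma-1/4})$ to this bound. This gives the second assertion. \qed

\medskip

{\sl Proof of Theorem \ref{T2}.} If $\sigma(\xi)<\infty$, take any $\sigma>\max\{\sigma(\xi),3\}$ and $V_0\asymp S^{\sigma/(1+\sigma)}$. Then \eqref{2.5}, \eqref{2.7}, Lemma \ref{L4.2} and Proposition \ref{P5.1} give
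\begin{equation}\label{5.2}
\MM=T^\flat(V_0)+O\big(S^{2-\frac1{1+\sigma}+\eps}\big).
\end{equation}
By Lemma \ref{L4.1} and \eqref{2.3}, we get $\tau(\xi)\ge\min\{\tau_*(\xi),\frac14\}$. If $\sigma(\xi)=\infty$, this inequality is the trivial bound $\tau(\xi)\ge0$. It remains to prove that $\tau(\xi)\le\tau_*(\xi)$ when $\tau_*(\xi)<\frac14$.

\smallskip
{\bf Case 1.} $\frac2{1+\omega(\xi)}<\frac1{1+\sigma(\xi)}$.

Choose $\sigma$ as above and $\omega_1<\omega(\xi)$ with $\frac2{1+\omega_1}<\frac1{1+\sigma}$. By the definition of $\omega(\xi)$, for arbitrarily large $Q$ there is a primitive $v$ with
\[
|v|\ll Q^{\frac1{1+\omega_1}},\qquad\|v\wedge\xi\|\ll Q^{-\frac{\omega_1}{1+\omega_1}}.
\]
One of the four rotations takes $v$ into $\VV$, and then $c<V_0$. For this rotation Lemma \ref{L2.2}(i) gives $T^\flat(V_0)\gg Q^{2-2/(1+\omega_1)}$, and for the others $T^\flat(V_0)\ge0$. By \eqref{5.2} and \eqref{2.3}, $\Delta_Q(\xi)\gg Q^{-2/(1+\omega_1)}$ for these $Q$. Now let $\omega_1\to\omega(\xi)$.

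\smallskip
{\bf Case 2.} $\tau_*(\xi)=\frac1{1+\sigma(\xi)}$, so that $\sigma(\xi)>3$.

If $\sigma(\xi)<\infty$, choose $3<\sigma_1<\sigma_2<\sigma(\xi)<\sigma<1+\sigma_1$. If $\sigma(\xi)=\infty$, choose $\sigma_1>7$ and $\sigma_2=\sigma_1+2$. There are infinitely many $q$ with $|q\xi-a|\le q^{-\sigma_2}$ for some $a\in\Z^2$. Dividing by $\gcd(q,a_1,a_2)$ preserves this inequality, and $q$ remains unbounded because $\xi\notin\Q^2$. Take $Q=\lfloor q^{1+\sigma_1}\rfloor$.

When $\sigma(\xi)<\infty$, Proposition \ref{P5.1} gives $E\ll S^\eps(S^{7/4}+S^{2-1/\sigma})$. When $\sigma(\xi)=\infty$, its first assertion and \eqref{4.4} give $E\ll S^\eps(S^{7/4}q+S^2q^{-5/4})$. Either way $E=o(S^2/q)$. By Lemma \ref{L4.3}, \eqref{2.5} and \eqref{2.3},
\[
\Delta_Q(\xi)\gg q^{-1}\gg Q^{-\frac1{1+\sigma_1}}.
\]
Now let $\sigma_1\to\sigma(\xi)$. \qed

\section{On the exceptional points}

We begin with a mean square estimate. For functions of $\xi$, the norm $\|\cdot\|_2$ is that of $L^2(\R^2/\Z^2)$.

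\begin{lem}\label{L6.1}
Let $\gamma\in L^2(\R)$ be supported in a fixed bounded interval, and suppose $|f_{v,h}|\le\gamma$. Then the function
\begin{equation}\label{6.1}
G(\xi)=\sum_{v\in\VV\cap\CC_V}\ \sum_{|h|\sim L}\ \sum_tf_{v,h}(t)\,e\Big(-\frac{h\rho(v,t)}c\Big)
\end{equation}
satisfies $\|G\|_2^2\ll L^2V^2\log(2V)\int\gamma^2$.
\end{lem}

{\sl Proof.} The inner sum $G_{v,h}$ satisfies $\|G_{v,h}\|_2^2\ll\int\gamma^2$. It equals the sum of $f_{v,h}(v\wedge p)\,e(-hp_1/c)$ over the points $p\in\Z^2-\xi$ with $0\le p_1<c$. In the coordinates $p_1$ and $t=v\wedge p$ we have $m\cdot p=((v\cdot m)p_1+m_2t)/c$. So the coefficient of $e(-m\cdot\xi)$ in $G_{v,h}$ is $\wh f_{v,h}(m_2/c)$ if $v\cdot m=-h$, and is $0$ otherwise.

By \eqref{3.1}, a frequency $m\neq0$ occurs for $O(L+LV/|m|)$ pairs $(v,h)$. For $|m|\le V$ we bound each coefficient by $\int\gamma$, and for $|m|>V$ we use Cauchy's inequality. This gives
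\[
\|G\|_2^2\ll\sum_{0<|m|\le V}\frac{L^2V^2}{|m|^2}\Big(\int\gamma\Big)^2+L\sum_{v,h}\|G_{v,h}\|_2^2\ll L^2V^2\log(2V)\int\gamma^2.
\]
\qed

\medskip

{\sl Proof of Theorem \ref{T3}.} Let $X$ be a large power of $2$ and let $Q\sim X$. In Lemma \ref{L2.1} we now take $\beta_\pm=\beta_0(1\pm K'X^{-\tau})$, with $K'$ a large constant, and we choose $S_\pm=Q+O(X^{1-\tau})$ from the set $\mathcal G_X=X^{1-\tau}\Z\cap[X/2,3X]$. Then \eqref{2.3} holds with errors $O(X^{-\tau})$. Take $V_0\asymp X^{1-\tau}$. We claim that, for $\xi$ outside a set of dimension at most $\frac{5\tau}{1+\tau}$,
\begin{equation}\label{6.2}
\MM=T^\flat(V_0)+O(X^{2-\tau}\log X)\qquad\text{for all large $X$, all $S\in\mathcal G_X$ and $\beta=\beta_\pm$.}
\end{equation}

Fix $s$ and $a$ with
\[
\frac{5\tau}{1+\tau}<s<2,\qquad2-s<a<\frac{2-3\tau}{1+\tau},
\]
and note that $s>1$. Let $\nu$ be a compactly supported probability measure which gives mass $O(\delta^s)$ to every disc of radius $\delta$. By Frostman's lemma, it suffices to prove \eqref{6.2} for $\nu$-almost every $\xi$.

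A trigonometric polynomial $f$ with frequencies $|m|\ll Z$ is reproduced by convolution with a Schwartz kernel of width $1/Z$. Cauchy's inequality then gives
\begin{equation}\label{6.3}
\int|f|^2\,d\nu\ll Z^{2-s}\|f\|_2^2.
\end{equation}
By a smooth dyadic decomposition it follows that, for every Lipschitz periodic $f$ and every $Z\ge1$,
\begin{equation}\label{6.4}
\int|f|^2\,d\nu\ll\sum_m(1+|m|)^a|\wh f(m)|^2\ll Z^a\big(\|f\|_2^2+Z^{-2}\|\nabla f\|_2^2\big).
\end{equation}

First consider $\sum_{c\ge V_0}T_v$, and let $T^{(Z)}$ be the part of its Fourier series with $|j|c\sim Z$. The frequencies $jv^\perp$ are distinct, so Lemma \ref{L2.2}(iii) gives
\[
\|T^{(Z)}\|_2^2+X^2\|\partial_ST^{(Z)}\|_2^2\ll\frac{X^2Z}{V_0}\min\Big\{1,\frac XZ\Big\}^2\log^2X .
\]
On $[X/2,3X]$ we have $\sup_S|T^{(Z)}|\ll\int\big(X^{-1}|T^{(Z)}|+|\partial_ST^{(Z)}|\big)\,dS$. We apply \eqref{6.3} and sum the $L^2(\nu)$ norms over $Z$; the sum converges because $s>1$. The result is
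\begin{equation}\label{6.5}
\int\sup_S\Big|\sum_{c\ge V_0}T_v\Big|^2\,d\nu\ll\frac{X^{5-s}\log^2X}{V_0}\ll X^{2+\tau+a}.
\end{equation}

Next consider $E$. We may restrict its defining sum to $kc\le3X$ and insert a factor $\chi(kt)$, where $\chi\ge0$ is smooth, compactly supported and equal to $1$ on $[-4\beta_0,4\beta_0]$. There are then $O(XV)$ terms with $c\sim V$. To these we apply \eqref{Vaaler} with $J=\lfloor VX^{\tau-1}\rfloor$, and obtain
\[
|E|\le O(X^{2-\tau}\log X)+E^*.
\]
Here $E^*$ is a sum of $O(\log^2X)$ terms $|G|$, with $G$ of the form \eqref{6.1} and $L\le VX^{\tau-1}$. The coefficients are
\[
f_{v,h}(t)=\sum_{k\le3X/c}\chi(kt)\big(\gamma_h^\pm e(hA/c)-\gamma_h^\mp e(hS/c)\big)
\]
for $|h|\le J$, and zero otherwise.

Put $H=3X/V$, and let $\gamma(t)=\min\{H,|t|^{-1}\}$ for $|t|\ll1$, so that $\int\gamma^2\ll H$. Since $\partial_tA/c\ll H^2$, we have $f_{v,h}\ll\gamma/L$ and $f_{v,h}'\ll H^2\gamma$. The partial derivatives of $G$ are therefore also of the form \eqref{6.1}, with coefficients $O(VH^2\gamma)=O(X^{1+\tau}\gamma/L)$. Lemma \ref{L6.1} and \eqref{6.4}, with $Z=X^{1+\tau}$, give $\int|G|^2d\nu\ll X^{2+(1+\tau)a}\log X$. As $\#\mathcal G_X\ll X^\tau$,
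\begin{equation}\label{6.6}
\int\max_{S\in\mathcal G_X}(E^*)^2\,d\nu\ll X^{2+\tau+(1+\tau)a}\log^5X.
\end{equation}

By \eqref{6.5} and \eqref{6.6}, the set where $|\sum_{c\ge V_0}T_v|+E^*>X^{2-\tau}$ for some $S\in\mathcal G_X$ has $\nu$-measure $O(X^{3\tau-2+(1+\tau)a}\log^5X)$. The exponent is negative. The Borel--Cantelli lemma, \eqref{2.5} and \eqref{2.7} now prove the claim.

We discard the points $\xi$ for which \eqref{6.2} fails at some $\xi^{(i)}$. We also discard those with $\frac1{1+\sigma(\xi)}<\tau$. Each of the latter lies within $q^{-1/\tau}$ of $q^{-1}\Z^2$ for infinitely many $q$, so they form a set of dimension at most $3\tau\le\frac{5\tau}{1+\tau}$.

At every remaining point, \eqref{6.2} and Lemma \ref{L4.1} give $\tau(\xi)\ge\min\{\tau_*(\xi),\tau\}$. If $\tau_*(\xi)<\tau$, then $\tau_*(\xi)=\frac2{1+\omega(\xi)}$. We repeat Case 1 of Section 5, with $\frac2{1+\omega_1}<\tau$ and with \eqref{6.2} in place of \eqref{5.2}. The condition $c<V_0$ holds because $\frac\tau2<1-\tau$. This yields $\tau(\xi)\le\tau_*(\xi)$. \qed

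\medskip

{\sl Proof of Corollary \ref{C4}.} Let $\omega>2$ and $s=\frac3{1+\omega}$. We first check that $\{\xi:\omega(\xi)=\omega\}$ has dimension $1+s$. This is a Jarn\'\i k-type statement for primitive vectors.

For given $v$, the set where $\|v\wedge\xi\|\le|v|^{-\omega'}$ is covered by $O(|v|^{2+\omega'})$ squares of side $|v|^{-1-\omega'}$. Letting $\omega'$ increase to $\omega$ shows that $\{\omega(\xi)\ge\omega\}$ has dimension at most $1+s$.

For the lower bound, the events $\|v\wedge\xi\|\le c^{-2}$, $v\in\VV$, are pairwise independent on the torus, and the sum of their measures diverges. So for almost every $x$, almost every $y$ lies in infinitely many of the intervals of center $(n+dx)/c$ and radius $c^{-3}$, where $(c,d)\in\VV$ and $n\in\Z$. The mass transference principle \cite{BV} states that, for $0<s<1$, if the limsup of intervals with radii $\delta_i^s\to0$ has full measure, then the limsup of the concentric intervals with radii $\delta_i$ has infinite $s$-dimensional Hausdorff measure. Hence $\{y:\omega(x,y)\ge\omega\}$ has infinite $s$-dimensional measure. The natural covering by intervals shows that $\{y:\omega(x,y)>\omega\}$ has $s$-dimensional measure zero. Thus almost all vertical sections of $\{\omega(\xi)=\omega\}$ have dimension at least $s$, and so the set has dimension at least $1+s$ (see \cite[Chapter 7]{Fa}).

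Now let $0<\tau<\frac23$. Since $(2-3\tau)(1-\tau)>0$, we can choose $\tau'$ with $\max\{\tau,\frac14\}<\tau'<\frac23$ and $\frac{5\tau'}{1+\tau'}<1+\frac{3\tau}2$. Outside the set discarded in the proof of Theorem \ref{T3} for $\tau'$, the conditions $\tau(\xi)=\tau$ and $\omega(\xi)=\frac2\tau-1$ are equivalent. This gives the dimension $1+\frac{3\tau}2$.

Finally, Theorem \ref{T2} shows that for $\xi\notin\Q^2$ one has $\tau(\xi)=0$ exactly when $\omega(\xi)=\infty$. The set $\{\omega(\xi)=\infty\}$ has dimension at most $1$ and contains the segment $y=0$. \qed

\section{Appendix}

We use the Weil--Estermann bound for Kloosterman sums,
\begin{equation}\label{A1}
\sum_{\substack{b\ (\mathrm{mod}\ r)\\ \gcd(b,r)=1}}e\Big(\frac{hb+n\bar b}r\Big)\ll r^{\frac12+\eps}\gcd(h,r)^{\frac12},
\end{equation}
where $b\bar b\equiv1\pmod r$. It is uniform in $n$, so the next result needs no hypothesis on $z$.

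\begin{prop}\label{PA}
Let $r\ge1$ be an integer, $z\in\Z^2$ and $\Lambda\ge1$. Let $B$ be the set of integer points of a half-open square of side $r/2$, parallel to the axes, for which $u_1$, $u_2$, $u_1+u_2$ and $u_1-u_2$ lie in given intervals. If $f:B\to\R$ has Lipschitz constant at most $\Lambda/r$, then
\[
\sum_{\substack{b\ (\mathrm{mod}\ r)\\ \gcd(b,r)=1}}\ \sum_{\substack{u\in B\\ bu\equiv-z\ (\mathrm{mod}\ r)}}\psi\Big(f(u)-\frac br\Big)\ll\Lambda^{\frac12}r^{\frac34+\eps}.
\]
\end{prop}

{\sl Proof.} Each $b$ determines at most one $u$, since $u\equiv-\bar bz\pmod r$. By \eqref{Vaaler}, the sum is
\[
\ll\frac r{J+1}+\sum_{1\le h\le J}\frac{|K_h|}h,\qquad K_h=\sum_{b,u}e\Big(hf(u)-\frac{hb}r\Big).
\]
Extend $f$ to $\R^2$ with the same Lipschitz constant. Let $\chi$ equal $1$ on the square, vanish outside the concentric open square of side $r$, and have Lipschitz constant $O(1/r)$. We regard $\chi\,e(hf)$ as a function on $(\Z/r\Z)^2$ and expand it as $\sum_na_n\,e(n\cdot u/r)$, with $n\in\Z^2\cap(-\frac r2,\frac r2]^2$. Its first differences are $O(h\Lambda/r)$, so Parseval's formula gives $\sum_n(1+|n|^2)|a_n|^2\ll h^2\Lambda^2$. By Cauchy's inequality, $\sum_n|a_n|\ll h\Lambda(\log2r)^{1/2}$.

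The indicator of $B$ modulo $r$ is a product of four functions, each the indicator of an interval modulo $r$ evaluated at one of the four linear forms. The absolute values of the Fourier coefficients of each factor have sum $O(\log2r)$. So the corresponding sum for $1_B\,e(hf)$ is $O(h\Lambda r^\eps)$. Substituting $u\equiv-\bar bz$ and applying \eqref{A1} to each term, we get
\[
K_h\ll h\Lambda\,r^{\frac12+\eps}\gcd(h,r)^{\frac12}.
\]
The original sum is therefore $O\big(r/(J+1)+J\Lambda r^{1/2+\eps}\big)$, and we take $J=\lfloor r^{1/4}\Lambda^{-1/2}\rfloor$. \qed

\end{document}
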